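# Non-Fickian Macrodispersion for Convection-Dominated Transport in Randomly Fractured Porous Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linearly sorbing solute in a porous matrix that is cut by a Poisson network of thin planar fractures. The solute is carried by the exact Darcy flow of the network. The Péclet number, the fracture density and the conductivity contrast are arbitrary. Such a medium has an effective permeability, but we prove that for continuously distributed orientations it has, in general, no effective dispersion coefficient. In a single realization the plume becomes Gaussian with longitudinal variance $\widehat D\,t\log t$, where $\widehat D$ is explicit and independent of all diffusivities. Its centre remains random, and is Gaussian with the same variance. Ensemble averaging therefore overestimates the variance of the plume by exactly a factor of two. The transverse variance is $O(t)$, and so is the whole variance when the fractures form finitely many sets transversal to the flow.

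## 1. Introduction

We consider solute transport in a porous medium that contains many fractures. Field-scale models usually replace such a medium by a homogeneous one, governed by an advection–dispersion equation with constant coefficients. Whether this replacement is legitimate is an old question of fractured-rock hydrology [21, 19].

Mel'nyk, Pop and Rohde [16] treat a single periodic fracture with Péclet number of order $\varepsilon^{-1}$. They obtain a first-order hyperbolic equation on the fracture, coupled to diffusion in the bulk. Here we pass from one fracture to a random network, and from the hyperbolic limit to the spreading that this limit does not see. We keep fast convection along the fractures and exchange with the matrix, but restrict the chemistry to linear equilibrium sorption.

The network is the classical one of Snow [22], in which fractures are infinite planes, placed here according to a Poisson process. The model is (2.2) below. Take, for example, an isotropic three-dimensional network with fracture area $\mathfrak s$ per unit volume, transmissivities $T$, matrix conductivity $k_0\ge0$, unit pressure gradient and unit storage. Put
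$$
\widehat D=\frac{\mathfrak s\,\overline{T^2}}{2\,\big(k_0+\frac23\mathfrak s\,\overline T\big)} .
$$
Our main result, Theorem 5.2, shows that the plume from a point source is asymptotically
$$
\text{Gaussian with variance }\widehat D\,t\log t,\quad\text{centred at }Ut+Z\sqrt{t\log t},\qquad Z\sim\mathcal N(0,\widehat D).
$$
Here $U$ is the mean velocity and $Z$ depends on the network. The theorem holds in every dimension $d\ge2$ and covers sorption and a class of anisotropic networks. Theorem 5.1 gives the second moments and identifies networks whose variance grows only linearly.

We now place these results in the literature. Matheron and de Marsily [15] found superdiffusion in a stratified medium with flow parallel to the layers; see also [4, 9]. In a shear flow the motion across the layers does not depend on the flow, and this makes the model solvable. In a network every fracture changes the motion relative to all the others.

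For flows with a mean drift, Kesten and Papanicolaou [10] proved a diffusion limit when the fluctuations are weak and rapidly mixing. Komorowski and Ryzhik [12] found the anomalous time scale for weak Gaussian fluctuations with long-range correlations. Their threshold is the covariance decay $1/|x|$, which is the decay in our network. Growing dispersivities, and the difference between the spreading of one plume and that of the ensemble, are known in hydrology from perturbation theory [7, 2, 3].

The non-perturbative diffusive theory [11, 13] needs a stationary stream matrix, which does not exist here. The closest rigorous results beyond it are the superdiffusive invariance principles of Armstrong, Bou-Rabee and Kuusi [1] and of Nguyen [20]. They concern mean-zero flows, and in both the quenched and annealed limits coincide. To our knowledge, no limit theorem was known for the Poisson network.

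Our proof measures the response of the solute to the insertion of one fracture, using the Mecke formula [14] in the way Gaussian integration by parts is used in turbulence theory. We show that Corrsin's independence approximation [6] is asymptotically exact for this response.

The paper is organized as follows. Section 2 states the problem, and Section 3 explains the constants formally. Section 4 contains the a priori estimates and the analysis near one fracture. The theorems are stated and proved in Section 5, and Section 6 discusses their scope.

## 2. Problem statement

**Domain structure.** Let $d\ge2$. A *mark* is a point $z=(n,T,\beta,\gamma)$ of $\mathbb M:=S^{d-1}\times[0,C_*]^3$. Its entries are the normal, transmissivity, storage and excess diffusivity of a fracture. The network $\omega=\{(r_i,z_i)\}$ is a Poisson process on $\mathbb R\times\mathbb M$ with intensity $dr\,\mu(dz)$. The $i$-th fracture has the profile $\varphi_i(x)=\varphi(n_i\cdot x-r_i)$. The conductivity, the storage coefficient (porosity and sorption) and the diffusivity are
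$$
\mathbb K=k_0I+\sum_iT_i(I-n_i\otimes n_i)\varphi_i,\qquad m=m_0+\sum_i\beta_i\varphi_i,\qquad D=\kappa+\sum_i\gamma_i\varphi_i .
$$

**Problem.** For a constant vector $\mathbf g$, the pressure $-\mathbf g\cdot x$ solves the Darcy equation exactly. Indeed, the flux
$$
v=\mathbb K\mathbf g=k_0\mathbf g+\sum_ic(z_i)\varphi_i,\qquad c(z):=T\big(\mathbf g-(\mathbf g\cdot n)n\big),\tag{2.1}
$$
is divergence free because $c\cdot n=0$. We consider
$$
m\,\partial_tu+\nabla\cdot(vu)=\nabla\cdot(D\nabla u)\quad\text{in }\mathbb R^d\times(0,\infty),\qquad mu|_{t=0}=\delta_0 .\tag{2.2}
$$
The *plume* is the probability measure $\nu_t^\omega=mu(\cdot,t)\,dx$. Measuring space and time in units of $\varepsilon^{-1}$ puts a factor $\varepsilon$ in front of the diffusion, as in the fracture equation of [16].

**Assumptions on the data.**

**A1.** The measure $\mu$ is finite, $k_0\ge0$ and $m_0,\kappa>0$. The profile $\varphi\in C_c^\infty(-1,1)$ is even and nonnegative, with integral one. The mean flux is $\mathbb Ev=U\mathbf e$, where $U>0$ and $|\mathbf e|=1$.

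**A2.** Either $d=2$, or $\mathbf g$ is parallel to $\mathbf e$.

**A3.** $\mu=h(n)\,dn\otimes\pi(dT,d\beta,d\gamma)$, where $h$ is continuous and $\pi$ is a probability measure.

A1 and A2 are assumed throughout, and A3 only where stated. Every isotropic network satisfies A2 and A3. Write $\theta=n\cdot\mathbf e$, and let $x^\perp$ be the component of $x$ orthogonal to $\mathbf e$. In both cases of A2, (2.1) gives
$$
|c^\perp|\le C|\theta| .\tag{2.3}
$$

**Probabilistic formulation.** For a bounded measurable function $f$ on $\mathbb M$, put
$$
[f](x)=\sum_if(z_i)\varphi_i(x)-\int f\,d\mu .
$$
Thus $v=U\mathbf e+[c]$ and $m=\bar m+[\beta]$, where $\bar m=\mathbb Em$. Let $\mathcal L_\pm=\nabla\cdot D\nabla\pm v\cdot\nabla$. Almost surely the coefficients are smooth and grow at most logarithmically, so these operators generate conservative diffusions.

Unless stated otherwise, $X$ is the $\mathcal L_+$-diffusion started at $0$, and
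$$
A^f_t=\int_0^t[f](X_s)\,ds .
$$
Then $\nu_t^\omega$ is the law of $X_\vartheta$, where $\int_0^\vartheta m(X_s)\,ds=t$. We write $\mathbb E$ for the average over $\omega$, $E^\omega$ for the average over paths, and $\mathbf E=\mathbb EE^\omega$. The norm of $L^p(\mathbb P)$ is $\|\cdot\|_p$.

We use three standard consequences of $\nabla\cdot v=0$.

1. The operators $\mathcal L_\pm$ are adjoint and preserve Lebesgue measure. Hence the network seen from $X$ is stationary under $\mathbf P$, and the time reversal of $X$ is the $\mathcal L_-$-diffusion [11].
2. The transition density is at most $Ct^{-d/2}$, uniformly in $\omega$, by Nash's argument [18].
3. Subtracting the martingale decompositions of $X$ and of its reversal, as in [17], gives
$$
\mathbf E|X_t-Ut\mathbf e-A_t^c|^2\le Ct .\tag{2.4}
$$

## 3. Formal asymptotic analysis

For scalar $a$, the covariance of $[a]$ is
$$
R_a(x)=\int a^2\,(\varphi*\varphi)(n\cdot x)\,d\mu .
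$$

**Lemma 3.1.** *Assume A3, let $a$ be continuous, and set*
$$
\widehat d_a=\frac1U\int_{S^{d-1}\cap\mathbf e^\perp}h(n)\int a^2\,d\pi\;d\mathcal H^{d-2}(n).
$$
*Then $0\le R_a(x)\le C/(1+|x|)$. Moreover, $|x|R_a(x)\to U\widehat d_a$ as $|x|\to\infty$ and $x/|x|\to\pm\mathbf e$.*

*Proof.* Write $n=s\,x/|x|+\sqrt{1-s^2}\,n'$ with $n'\perp x$, so that $dn=(1-s^2)^{(d-3)/2}ds\,dn'$. The function $|x|(\varphi*\varphi)(|x|s)$ is an approximate identity in $s$, and $h\int a^2d\pi$ is continuous. ∎

The rest of this section is heuristic and is not used in the proofs. If the path were a straight line, the variance of $A_t^a$ would be about $2t\int_1^tR_a(Us\mathbf e)\,ds\sim2\widehat d_a\,t\log t$. Two particles in the same network separate by about $\sqrt t$. For their covariance the integral therefore starts at $\sqrt t$, which gives $\widehat d_a\,t\log t$.

The difficulty is that the path is not independent of the fractures it meets. The fluctuations of $v$ are neither small nor bounded, and there are no regeneration times, because an old fracture can be met again arbitrarily late.

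## 4. A priori estimates and model problems

From now on $a$ is bounded, measurable and real, and $A=A^a$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(t^{-p})$ for every $p$. Let $\omega^z=\omega+\delta_{(0,z)}$ be the network with one more fracture through the origin. Constants never depend on $z$.

### 4.1. Analysis in the whole network

For $j\ge0$ put $\varphi^{j}(y)=2^{-j}\varphi(2^{-j}y)$ and $\Phi^j(y)=\int_{-\infty}^y(\varphi^j-\varphi^{j+1})$. The function $\Phi^j$ is odd, bounded by one, and supported in $|y|\le2^{j+1}$. Define $[f]_j$ like $[f]$, with $\varphi^j$ in place of $\varphi$, and set
$$
\{f\}_j=\sum_if(z_i)\Phi^j(n_i\cdot x-r_i),\qquad\sigma_j=\{c\otimes n-n\otimes c\}_j .
$$
The matrix $\sigma_j$ is antisymmetric, and differentiation gives
$$
\nabla\{f\}_j=[fn]_j-[fn]_{j+1},\qquad[f]=\nabla\cdot\sum_{j<J}\{fn\}_j+[f]_J,\qquad\nabla\cdot\sigma_j=[c]_j-[c]_{j+1}.\tag{4.1}
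$$
The fields $2^{j/2}[f]_j$ and $2^{-j/2}\{f\}_j$, and their derivatives, are compensated Poisson integrals with bounded integrands and bounded variances. Bernstein's inequality and Sobolev embedding give, on every unit cube $Q$,
$$
\Big\|\sup_Q\big(2^{j/2}|[f]_j|+2^{-j/2}|\{f\}_j|\big)\Big\|_p\le Cp\qquad(p\ge1),\tag{4.2}
$$
and likewise for derivatives. One more fracture changes the normalized fields by at most $C$. Thus (4.1) and (4.2) also hold in $\omega^z$.

**Lemma 4.1.** *Let $X$ be the $\mathcal L_\epsilon$-diffusion, $\epsilon=\pm$, in $\omega$ or in $\omega^z$, started uniformly in the ball $B_2$. Then w.o.p., for all $0\le s\le s+l\le t$,*
$$
|X_{s+l}-X_s-\epsilon Ul\mathbf e|+|A_{s+l}-A_s|\le(1+l)^{3/4}\log^7t,\tag{4.3}
$$
$$
|X^\perp_{s+l}-X_s^\perp|\le(1+l)^{1/2}\log^7t .\tag{4.4}
$$
*In $\omega$, by stationarity, the same is true for $X_0=0$.*

*Proof.* **1.** By (4.2), w.o.p. the normalized fields with $2^j\le t$ are at most $\log^2t$ on $B=B_{t^2}$, for the finitely many $f$ used below. Also $|v|+D+|\nabla D|\le C\log^2t$ on $B$. Fix such a network.

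By the exponential martingale inequality, w.o.p. $X$ and $A$ oscillate by at most $C\log^2t$ on each unit time interval in $[0,t]$. In particular $X$ stays in $B$. By a union bound it suffices to treat one pair of integers $s\ge0$, $l\ge1$.

**2.** Let $F$ be a smooth vector field with $|F|\le M$ on $B$. For real $w$ vanishing on $\partial B$,
$$
\int_Bw\,(\mathcal L_\epsilon+\varsigma\nabla\cdot F)w\le-\kappa\int_B|\nabla w|^2-2\varsigma\int_BwF\cdot\nabla w\le\frac{\varsigma^2M^2}\kappa\int_Bw^2 .
$$
The process killed on $\partial B$ has a bounded density at time $s$. By the Feynman–Kac formula, the expectation of $\exp\big(\varsigma\int_s^{s+l}\nabla\cdot F(X)\big)$ on the event of survival is at most $C|B|\exp(\varsigma^2M^2l/\kappa)$. Choosing $\varsigma=\pm\log t/(M\sqrt l)$ gives the first of the following bounds, and the martingale inequality gives the second. With $W$ the driving Brownian motion, w.o.p.
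$$
\Big|\int_s^{s+l}\nabla\cdot F(X)\Big|\le CM\sqrt l\,\log t,\qquad\Big|\int_s^{s+l}\sqrt{2D}\,F(X)\cdot dW\Big|\le CM\sqrt l\,\log^2t .\tag{4.5}
$$

**3.** Apply the second identity in (4.1) with $2^J\le\sqrt l<2^{J+1}$. By (4.5), the increments of $A^a$ and $A^c$ are at most $Cl^{3/4}\log^3t$. The remaining terms in $dX=(\epsilon v+\nabla D)\,ds+\sqrt{2D}\,dW$ are also covered by (4.5). This proves (4.3).

**4.** Fix a unit vector $\mathbf e'\perp\mathbf e$. Put $f=c\cdot\mathbf e'/(U\theta)$, with $f=0$ when $\theta=0$. This function is bounded by (2.3). Let $2^J\le l<2^{J+1}$, and set
$$
E_j=[fn]_j,\qquad b_j=[c]_j,\qquad w=\mathbf e'\cdot x-\sum_{j<J}\{f\}_j .
$$
Then $\nabla w=\mathbf e'-E_0+E_J$ and $U\mathbf e\cdot E_0=v\cdot\mathbf e'$. Hence $v\cdot\nabla w=-b_0\cdot E_0+v\cdot E_J$.

The field $E_j$ is curl free and $b_{j+1}$ is divergence free. As in the div-curl estimates of [5],
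$$
b_j\cdot E_j-b_{j+1}\cdot E_{j+1}=(\nabla\cdot\sigma_j)\cdot E_j+b_{j+1}\cdot\nabla\{f\}_j=\nabla\cdot\big(\sigma_j^\top E_j+\{f\}_jb_{j+1}\big).
$$
The powers of $2^j$ cancel in both products, so the last bracket is at most $C\log^4t$. Summing over $j<J$ gives
$$
\mathcal L_\epsilon w=\nabla\cdot F+\epsilon(v-b_J)\cdot E_J,\qquad|F|\le C\log^5t,\qquad|(v-b_J)\cdot E_J|\le Cl^{-1/2}\log^4t .
$$
Also $|\nabla w|\le C\log^2t$ and $|w-\mathbf e'\cdot x|\le C\sqrt l\log^2t$. Itô's formula and (4.5) bound the increment of $\mathbf e'\cdot X$ by $C\sqrt l\log^6t$. This proves (4.4). ∎

### 4.2. Model problems near one fracture

Fix a mark $z$ and $0<\lambda\le\frac12$. Write $y=n\cdot x$ and $\varphi=\varphi(y)$, and define
$$
\ell_\theta=|\theta|^{-1}\log^7(3/|\theta|),\qquad\ell=\min\{\ell_\theta,\lambda^{-1/2}\}\ge1 .
$$
For a random field $F$ that is stationary under translations parallel to $\{y=0\}$, put
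$$
\langle F\rangle=\int_{\mathbb R}\mathbb EF(yn)\,dy .
$$

We call an operator *admissible* if it has the form
$$
\mathcal A=\alpha\lambda-\mathcal L_\epsilon-i\xi[a],\qquad\alpha\ge1\text{ fixed},\quad\epsilon=\pm,\quad|\xi|\le\sqrt\lambda .
$$
Its inverse is defined by the Feynman–Kac formula, and its transpose $\mathcal A^\top$ is obtained by reversing $\epsilon$. The corresponding operator in $\omega^z$ is $\mathcal A^z=\mathcal A-\mathcal B$, where
$$
\mathcal B=\mathcal C_\epsilon+i\xi a\varphi,\qquad\mathcal C_\epsilon w=\epsilon\varphi\,c\cdot\nabla w+\nabla\cdot(\gamma\varphi\nabla w).
$$

A *chain with source $f$* is a finite sequence
$$
K_1=\mathcal A_1^{-1}f,\qquad K_j=\lambda_j'\mathcal A_j^{-1}K_{j-1},\qquad0<\lambda_j'\le C\lambda .
$$
Its operators are admissible, and are taken either all in $\omega$ or all in $\omega^z$.

Let $f$ be smooth and stationary along the plane, with $|f|\le\varphi$. For fixed $\lambda$, the $K_j$ decay faster than any power of $|y|$ in every $L^p(\mathbb P)$. Indeed, reaching the fracture from distance $|y|$ within time $|y|^{1/2}$ has superpolynomially small probability. Interior elliptic estimates and (4.2) give the same decay for derivatives. Integration by parts in $\langle\cdot\rangle$ is therefore justified below.

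**Lemma 4.2.** *If $|f|\le\varphi$, every member $K$ of a chain satisfies*
$$
\langle\varphi|K|^p\rangle\le C_p\ell^p\quad(p\ge1),\qquad\langle|\nabla K|^2\rangle\le C\ell .\tag{4.6}
$$
*If the chain is taken in $\omega$ and $f=\varphi$, then also*
$$
\|\nabla K(x)\|_2\le C\log(2\ell)\ \text{ for all }x,\qquad\|K(x)\|_2\le C\ell\ \text{ for }|y|\le2\ell .\tag{4.7}
$$

*Proof.* **1.** Let $\Gamma=(\alpha\lambda-\mathcal L_\epsilon)^{-1}\varphi\ge0$, and let $p$ be an odd integer. Testing with $\Gamma^p$ shows that $G=\Gamma^{(p+1)/2}$ satisfies
$$
\lambda\langle G^2\rangle+\langle|\nabla G|^2\rangle\le C_p\langle\varphi\Gamma^p\rangle .\tag{4.8}
$$
On the line $\mathbb Rn$ we have $\sup G^2\le\lambda^{-1/2}\int(\lambda G^2+|\nabla G|^2)\,dy$. Thus $\langle\varphi\Gamma^{p+1}\rangle\le C\lambda^{-1/2}\langle\varphi\Gamma^p\rangle$. Since $\langle\varphi\rangle=1$, Hölder's inequality gives $\langle\varphi\Gamma^p\rangle\le C_p\lambda^{-p/2}$ for all $p\ge1$.

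Suppose now that $\ell=\ell_\theta$. If $C_0$ is large and $s\ge C_0\ell^2$, Lemma 4.1 with $t=s$ gives, w.o.p.,
$$
|n\cdot(X_s-X_0)|\ge|\theta|\big(Us-(1+s)^{3/4}\log^7s\big)-(1+s)^{1/2}\log^7s>2 .
$$
So the times $s\ge C_0\ell^2$ contribute at most $C_p$ to $\langle\varphi\Gamma^p\rangle^{1/p}$. The earlier times contribute at most $e^{C_0}(\ell^{-2}-\mathcal L_\epsilon)^{-1}\varphi$ to $\Gamma$, and the preceding bound applies to this function with $\lambda=\ell^{-2}$. Together with (4.8), we obtain for odd $p$
$$
\langle\varphi\Gamma^p\rangle+\lambda\langle\Gamma^{p+1}\rangle\le C_p\ell^p .\tag{4.9}
$$

**2.** We have $|K_1|\le\Gamma$. For $j\ge2$ we have $|K_j|\le C\,\Pi_j\cdots\Pi_2\Gamma$, where $\Pi_k=\alpha_k\lambda(\alpha_k\lambda-\mathcal L_{\epsilon_k})^{-1}$. The $\Pi_k$ and their transposes are Markov operators preserving $\langle\cdot\rangle$. Moreover $\Pi_j^\top\varphi=\alpha_j\lambda\Gamma'$, where $\Gamma'$ also satisfies (4.9). By the inequalities of Jensen and Hölder,
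$$
\langle\varphi|K_j|^p\rangle\le C\langle\Gamma^p\,\Pi_2^\top\cdots\Pi_j^\top\varphi\rangle\le C\lambda\langle\Gamma^{p+1}\rangle^{\frac p{p+1}}\langle\Gamma'^{\,p+1}\rangle^{\frac1{p+1}}\le C\ell^p .
$$
Testing with $\overline{K_1}$ and taking real parts gives $\lambda\langle|K_1|^2\rangle+\langle|\nabla K_1|^2\rangle\le C\ell$. For $j\ge2$, the same test bounds the energy of $K_j$ by $C\lambda\langle|K_{j-1}|^2\rangle$. This proves (4.6).

**3.** For (4.7), let $Z_j^\eta$ be the chain in $\omega$ with source $e^{i\eta y}$. Then $e^{-i\eta y}Z_j^\eta$ is stationary in all directions, and
$$
K_j=\frac1{2\pi}\int\hat\varphi(\eta)Z_j^\eta\,d\eta .
$$
Since $\mathbb E\nabla Z_1^\eta(0)=i\eta n\,\mathbb EZ_1^\eta(0)$, the energy identity gives
$$
\lambda\|Z_1^\eta\|_2^2+\kappa\|\nabla Z_1^\eta\|_2^2\le|\mathbb EZ_1^\eta(0)|\le|\eta|^{-1}\|\nabla Z_1^\eta\|_2 .
$$
The left side is therefore at most $C\eta^{-2}$, and this bound passes along the chain as in step 2. By Plancherel's theorem in $y$ and (4.6), we also have $\int|\hat\varphi|^2\|\nabla Z_j^\eta\|_2^2\,d\eta\le C\ell$.

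Use the second bound for $|\eta|\le1/\ell$ and the first for $|\eta|>1/\ell$. This yields
$$
\|\nabla K_j(x)\|_2\le\int|\hat\varphi|\,\|\nabla Z^\eta_j\|_2\,d\eta\le C\log(2\ell).
$$
The bound on $\|K_j(x)\|_2$ follows from (4.6) by integrating along $n$. ∎

The next estimate is the key to the proof. Cauchy–Schwarz would give the power $\ell$, whose integral over orientations diverges. We gain a power because a fracture with large $\ell$ pushes the solute almost along $\mathbf e$, and solutions vary slowly in that direction.

Let $\chi_\rho$ be a standard mollifier supported in $B_\rho$.

**Lemma 4.3.** *Put $\rho=\ell^{1/3}$, and let $K$ be as in (4.6). Let $w$ be stationary along the plane and solve $\mathcal L_\pm w+i\xi[a]w=F$ in the network $\omega$, with $|\xi|\le\sqrt\lambda$. Suppose that*
$$
\|\nabla w(x)\|_2+|\xi|\,\|w(x)\|_2\le N\ \text{ for }|y|\le\rho+1,\qquad\|F*\chi_\rho(x)\|_2\le N\rho^{-1/2}\ \text{ for }|y|\le1 .
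$$
*Then $|\langle K\,\mathcal C_\epsilon w\rangle|\le CN\ell^{5/6}$ for $\epsilon=\pm$.*

*Proof.* **1.** Let $2^J\le\rho<2^{J+1}$, $\sigma=\sum_{j<J}\sigma_j$ and $H=\sum_{j<J}\{an\}_j$. By (4.1),
$$
[c]\cdot\nabla w=\nabla\cdot(\sigma^\top\nabla w)+[c]_J\cdot\nabla w,\qquad[a]w=\nabla\cdot(Hw)-H\cdot\nabla w+[a]_Jw .
$$
In $L^6(\mathbb P)$, the fields $\sigma,H$ are $O(\rho^{1/2})$, the fields $[c]_J,[a]_J$ are $O(\rho^{-1/2})$, and $D$ is $O(1)$. Mollify the equation
$$
\pm U\mathbf e\cdot\nabla w=F-\nabla\cdot(D\nabla w)\mp[c]\cdot\nabla w-i\xi[a]w .
$$
Each divergence gives a factor $\rho^{-1}$. Since $|\xi|\rho\le1$, the function $w_\rho=w*\chi_\rho$ satisfies, for $|y|\le1$,
$$
\|\mathbf e\cdot\nabla w_\rho\|_{3/2}\le CN\big(\rho^{-1/2}+|\xi|\rho^{1/2}\big)\le CN\rho^{-1/2}.\tag{4.10}
$$

**2.** The diffusive part of $\langle K\mathcal C_\epsilon w\rangle$ is $-\gamma\langle\varphi\nabla K\cdot\nabla w\rangle=O(N\ell^{1/2})$. In the convective part we integrate by parts along $c$, which is tangent to the fracture:
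$$
\langle\varphi K\,c\cdot\nabla w\rangle=-\langle\varphi\,(c\cdot\nabla K)(w-w_\rho)\rangle+(c\cdot\mathbf e)\langle\varphi K\,\mathbf e\cdot\nabla w_\rho\rangle+\langle\varphi K\,c^\perp\cdot\nabla w_\rho\rangle .
$$
We have $\|w-w_\rho\|_2\le\rho N$. By (4.6), (4.10) and (2.3), the three terms are at most $CN\ell^{1/2}\rho$, $CN\ell\rho^{-1/2}$ and $CN\ell|\theta|$. Each of these is at most $CN\ell^{5/6}$, since $|\theta|\ell_\theta^{1/6}\le C$. ∎

### 4.3. Response to one additional fracture

Take admissible operators $\mathcal A_1,\dots,\mathcal A_q$ in $\omega$, with parameters $\lambda_k=\alpha_k\lambda$, $\epsilon_k$ and $\xi_k$. Put $u_{q+1}=1$ and $u_k=\lambda_k\mathcal A_k^{-1}u_{k+1}$. These fields are stationary and bounded by one.

They describe a path that starts at $0$ and consists of $q$ *legs*. The $k$-th leg follows $\mathcal L_{\epsilon_k}$ for an independent exponential time $\tau_k$ of rate $\lambda_k$. Let $A^{(k)}$ and $I_k$ be the time integrals of $[a]$ and $R_a$ along this leg. Then
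$$
\mathbb Eu_1=\mathbf E\,\Xi,\qquad\Xi:=\exp\Big(i\sum_k\xi_kA^{(k)}\Big).
$$
Write $|\xi|=\max_k|\xi_k|$ and $L=\log(1/\lambda)$. When $q=1$ and $\alpha_1=1$, put $\mathcal E^2=\lambda(1-\operatorname{Re}\mathbb Eu_1)$.

**Proposition 4.4.** *(a) If $q=1$ and $\alpha_1=1$, then*
$$
\mathcal E^2\le C|\xi|^2\Big(1+\int a^2\ell\,d\mu+\Big(\int|a|\,\ell^{5/6}d\mu\Big)^2\Big).
$$

*(b) Assume A3, and let $\mathcal I$ be the largest of the numbers $\mathbf EI_k$ computed with $a\equiv1$. Then*
$$
\Big|\lambda_1(\mathbb Eu_2-\mathbb Eu_1)-\xi_1\sum_k\xi_k\,\mathbf E[\Xi I_k]\Big|\le C|\xi|N+C|\xi|^2+C|\xi|^3\lambda^{-1/2}L^{1/4}\mathcal I^{31/32}
$$
*with $N=\sqrt\lambda$. In the case (a) one may take $N=\mathcal E+|\xi|$.*

*Proof.* **1.** Let $u_k^z$ be the field $u_k$ computed in $\omega^z$, and put $w_k=u_k^z-u_k$. Take the expectation of $\mathcal A_1u_1=\lambda_1u_2$, and use the Mecke formula [14, Thm. 4.1] in the form
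$$
\mathbb E\big[[a](0)F\big]=\iint a\,\varphi(r)\,\mathbb E\big[F(\omega+\delta_{(r,z)})-F(\omega)\big]\,dr\,d\mu .
$$
Translating the inserted fracture to the origin, we obtain
$$
\lambda_1(\mathbb Eu_2-\mathbb Eu_1)=-i\xi_1\mathbb E\big[[a]u_1\big]=-i\xi_1\int a\,\langle\varphi w_1\rangle\,d\mu .
$$
The differences satisfy $\mathcal A_k^zw_k=\lambda_kw_{k+1}+\mathcal B_ku_k$. Define a chain in $\omega^z$ by
$$
(\mathcal A_1^z)^\top K_1=\varphi,\qquad(\mathcal A_k^z)^\top K_k=\lambda_{k-1}K_{k-1}.
$$
Repeated integration by parts gives $\langle\varphi w_1\rangle=\sum_k\langle K_k\mathcal B_ku_k\rangle$. Therefore
$$
\lambda_1(\mathbb Eu_2-\mathbb Eu_1)=\xi_1\sum_k\xi_k\int a^2\langle\varphi K_ku_k\rangle\,d\mu-i\xi_1\sum_k\int a\,\langle K_k\mathcal C_{\epsilon_k}u_k\rangle\,d\mu .\tag{4.11}
$$

**2.** We apply Lemma 4.3 to $w=u_k$, for which $F=\lambda_k(u_k-u_{k+1})$. The energy identity gives $\|\nabla u_k\|_2\le C\sqrt\lambda$. Also $\|F\|_2\le C\lambda$ and $\sqrt\lambda\le\rho^{-3}$. So the hypotheses hold with $C\sqrt\lambda$ in place of $N$.

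In the case (a), the energy identity reads $\lambda\|u_1-1\|_2^2+\mathbb E[D|\nabla u_1|^2]=\mathcal E^2$. The hypotheses then hold with $C(\mathcal E+|\xi|)$ in place of $N$.

Thus the last sum in (4.11) is at most $C|\xi|N\int|a|\ell^{5/6}d\mu$. Together with (4.6) and Young's inequality, this proves (a). Under A3 we have $\mu(|\theta|\le s)\le Cs$, so that
$$
\int\ell^{5/6}\log(2\ell)\,d\mu\le C,\qquad\int\ell\,d\mu\le CL^8 .\tag{4.12}
$$
The last sum in (4.11) is then $O(|\xi|N)$.

**3.** Let $K_k^0$ be the chain of step 1, taken in $\omega$. By transposition,
$$
\langle\varphi K^0_ku_k\rangle=\big\langle\varphi\,(\lambda_1\mathcal A_1^{-1})\cdots(\lambda_{k-1}\mathcal A_{k-1}^{-1})\,\mathcal A_k^{-1}(\varphi u_k)\big\rangle .
$$
The path in this Feynman–Kac expression does not depend on the inserted fracture. Integration over $y$ therefore produces $\varphi*\varphi$, and the memoryless property of $\tau_k$ gives
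$$
\int a^2\langle\varphi K_k^0u_k\rangle\,d\mu=\mathbf E[\Xi I_k].\tag{4.13}
$$
The case $a\equiv1$, $\xi=0$ shows that $\int\langle\varphi|K_k^0|\rangle\,d\mu\le\mathcal I$.

**4.** It remains to compare $K_k$ with $K_k^0$. Define a chain in $\omega^z$ by $\mathcal A_k^zH_k=\varphi u_k$ and $\mathcal A_j^zH_j=\lambda_jH_{j+1}$ for $j<k$. As in step 1,
$$
\langle\varphi u_k(K_k-K_k^0)\rangle=\sum_{j\le k}\Big(\langle H_j\,\mathcal C_{-\epsilon_j}K_j^0\rangle+i\xi_ja\,\langle\varphi H_jK_j^0\rangle\Big).
$$
We apply Lemma 4.3 to $w=K_j^0$. Its right side is $\lambda_1K_1^0-\varphi$ if $j=1$, and $\lambda_jK_j^0-\lambda_{j-1}K^0_{j-1}$ otherwise. By (4.7), its mollification is $O(\lambda\ell+\rho^{-1})=O(\rho^{-1})$. The hypotheses thus hold with $C\log(2\ell)$ in place of $N$. By (4.12), the terms containing $\mathcal C$ have bounded integrals over $\mu$.

For the other terms, use Hölder's inequality, (4.6), $\ell\le\lambda^{-1/2}$ and (4.12):
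$$
\int\langle\varphi|H_j||K_j^0|\rangle\,d\mu\le\mathcal I^{31/32}\Big(\int\langle\varphi|H_j|^{32}|K_j^0|\rangle\,d\mu\Big)^{1/32}\le C\,\mathcal I^{31/32}\lambda^{-1/2}L^{1/4}.
$$
Inserting these bounds and (4.13) into (4.11) proves (b). ∎

## 5. Asymptotic estimates and the limit plume

Let $V=U/\bar m$. Under A3, define
$$
\widehat D=\frac1{U\bar m}\Big(\int_{S^{d-1}\cap\mathbf e^\perp}h\,d\mathcal H^{d-2}\Big)\int\big(T\,\mathbf g\cdot\mathbf e-V\beta\big)^2d\pi .\tag{5.1}
$$
Since $c\cdot\mathbf e=T\,\mathbf g\cdot\mathbf e$ when $\theta=0$, we have $\widehat D=\widehat d_a/\bar m$ for $a=c\cdot\mathbf e-V\beta$.

### 5.1. Second moments

**Theorem 5.1.** *Assume A1 and A2, and let $m\equiv1$, so that $\nu_t^\omega$ is the law of $X_t$. For $t\ge2$ the following hold.*

1. $\mathbf E|X_t^\perp|^2\le Ct$.
2. *If $\int\ell_\theta\,d\mu<\infty$, then $\mathbf E|X_t-Ut\mathbf e|^2\le Ct$. This covers every finite collection of fracture sets none of which is parallel to $\mathbf e$.*
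3. *Under A3, $\ \mathbf E(\mathbf e\cdot X_t-Ut)^2=(2\widehat D+o(1))\,t\log t$.*

*Proof.* **1.** Put $\mathcal V(t)=\mathbf EA_t^2$ and $\mathcal D(\lambda)=\frac{\lambda^2}2\int_0^\infty e^{-\lambda t}\mathcal V(t)\,dt$. By stationarity, $\mathbf EA_t=0$ and $\sqrt{\mathcal V}$ is subadditive. Averaging $\mathcal V(t)\le2\mathcal V(s)+2\mathcal V(t-s)$ over $s\in(0,t)$ gives
$$
\mathcal V(t)\le Ct\,\mathcal D(1/t).\tag{5.2}
$$
Take one leg with $\alpha_1=1$, and let $\xi\to0$ at fixed $\lambda$. Then both $\mathcal E^2/\xi^2$ and $\lambda(1-\mathbb Eu_1)/\xi^2$ tend to $\mathcal D(\lambda)$.

Proposition 4.4(a) shows that $\mathcal D$ is bounded if $|a|\le C|\theta|$, or if $\int\ell_\theta\,d\mu<\infty$. Assertions 1 and 2 follow from (2.3), (2.4) and (5.2).

**2.** Assume A3 and let $a$ be continuous. Lemmas 3.1 and 4.1 give, for either diffusion,
$$
\mathbf E\,|R_a(X_s)-\widehat d_a/s|=o(1/s).\tag{5.3}
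$$
Hence $\mathbf EI_1=(\widehat d_a+o(1))L$. Proposition 4.4(b) yields $|\mathcal D-\mathbf EI_1|\le C(1+\sqrt{\mathcal D})$. It follows that $\mathcal D(\lambda)=(\widehat d_a+o(1))L$, and by (5.2),
$$
\mathcal V(t)\le C(1+t)\log(2+t).\tag{5.4}
$$
By (5.4) and subadditivity, the functions $s\mapsto\mathcal V(ts)/(t\log t)$ are asymptotically equicontinuous on compact sets and bounded by $C(1+s)^2$. Their Laplace transforms converge to that of $2\widehat d_as$. So they converge to $2\widehat d_as$. Taking $a=c\cdot\mathbf e$ and using (2.4) proves assertion 3. ∎

The estimates for $X$ and $A$ in this proof do not involve $m$. We use them below for general $m$.

### 5.2. Two particles in the same network

Assume A3, let $a$ be continuous, and write $\widehat d=\widehat d_a$. Let $X'$ be a second particle started at $0$, independent of $X$ given $\omega$, and let $A'$ be its functional.

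We represent the pair by a single path. Choose $\epsilon_k=-$ for $k\le q_0$ and $\epsilon_k=+$ for $k>q_0$, where $1\le q_0\le q$. Put $S=\tau_1+\dots+\tau_{q_0}$. Seen from its turning point, the path of §4.3 has the law of $X$ run backwards from time $S$ to time $0$, followed by $X'$. A leg $k>q_0$ corresponds to a time interval $J_k$ of $X'$, and
$$
I_k=\int_{J_k}R_a(X'_s-X_S)\,ds .
$$

**Lemma 5.1.** *As $\lambda\to0$, the following limits hold in $L^1(\mathbf P)$:*
$$
\frac{I_1}L\to\widehat d,\qquad\frac{I_k}L\to0\quad(2\le k\le q_0),\qquad\frac{I_k}L-\widehat d\,\mathbf 1_{\{S\in J_k\}}\to0\quad(k>q_0).
$$
*In particular, $\mathcal I\le CL$.*

*Proof.* The first two limits follow from (5.3), since $\mathbf E\log(S/\tau_1)$ is finite and independent of $\lambda$. Let $k>q_0$, put $t=1/\lambda$, and fix a small $\delta>0$.

**1.** W.o.p., the total duration is at most $t^{1+\delta}$ and (4.3) holds for $X'$ up to time $t^2$. On this event, $X'$ spends a time at most $C(\varrho+L^{28})$ in any ball of radius $\varrho$. Summing over dyadic shells around $X_S$ and using Lemma 3.1 gives $I_k\le CL^{28}$. In every case $I_k\le C\tau_k$.

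We may therefore discard events of probability $O(t^{-\delta})$. So we assume that $0$ and the endpoints of $J_k$ are at distance at least $t^{1-\delta}$ from $S$. By Theorem 5.1 and Chebyshev's inequality, we may also assume that $|X_S'-X_S|\le t^{1/2+\delta}$.

**2.** For $|s-S|\ge t^{1/2+2\delta}$, (4.3) gives $X_s'-X_S=U(s-S)(\mathbf e+o(1))$. Thus $R_a(X_s'-X_S)=(\widehat d+o(1))/|s-S|$.

If $S\in J_k$, each side of $S$ contributes $(\frac12\widehat d+O(\delta)+o(1))L$ to $I_k$. If $S\notin J_k$, these times contribute $O(\delta L)$.

**3.** For $|s-S|<t^{1/2+2\delta}$, we have $|X_s'-X_S|\le Ct^{1/2+2\delta}$. By step 1, each dyadic shell of radius at least $t^{1/2-4\delta}$ contributes $O(1)$. Together these shells contribute $O(\delta L)$.

For the ball of radius $t^{1/2-4\delta}$, condition on $\omega$, $X$ and $S$, and apply Nash's bound to $X_s'$. The expected contribution is at most
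$$
C\,t^{1/2+2\delta}\;t^{-(1-\delta)d/2}\;t^{(d-1)(1/2-4\delta)}=C\,t^{(6-7d/2)\delta},
$$
which tends to zero for $d\ge2$. Finally, let $\delta\to0$. ∎

**Proposition 5.2.** *As $t\to\infty$, the finite-dimensional distributions of $(A_{ts},A'_{ts})_{s\ge0}/\sqrt{t\log t}$ under $\mathbf P$ converge to those of $(W_0+W_1,\,W_0+W_2)$. Here $W_0,W_1,W_2$ are independent Brownian motions, each with variance $\widehat d\,s$.*

*Proof.* Take $\lambda=1/t$ and $\xi_k=\zeta_k\sqrt{\lambda/L}$. Let $F_\lambda(\mathbf s)$ be the value of $\mathbf E\Xi$ when the legs have the deterministic durations $s_k/\lambda$. In terms of the two particles,
$$
F_\lambda(\mathbf s)=\mathbf E\exp\Big(\frac i{\sqrt{t\log t}}\Big(\int f(s)\,dA_{ts}+\int\tilde f(s)\,dA'_{ts}\Big)\Big).
$$
The step functions $f$ and $\tilde f$ equal $\zeta_k$ on the interval belonging to leg $k$, and vanish elsewhere. Leg $1$ occupies the last interval of $f$.

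By (5.4), the $F_\lambda$ are asymptotically equicontinuous. Let $F$ be a locally uniform limit along a subsequence.

Divide the estimate of Proposition 4.4(b) by $\lambda$. Since $\mathcal I\le CL$, its right side is $O(L^{-1/4})$. By Lemma 5.1, for all $\alpha_k\ge1$,
$$
\int_{\mathbb R_+^q}\Big(\alpha_1\big(F|_{s_1=0}-F\big)-\Theta F\Big)e^{-\sum_k\alpha_ks_k}\,d\mathbf s=0,\qquad\Theta=\widehat d\,\zeta_1\big(\zeta_1+\tilde f(s_1+\dots+s_{q_0})\big).
$$
Uniqueness of Laplace transforms gives
$$
F=F|_{s_1=0}-\int_0^{s_1}\Theta F\,ds_1 .
$$
This linear equation determines $F$ from $F|_{s_1=0}$, which is a limit for a path with one leg fewer. The function
$$
\exp\Big(-\widehat d\int\big(f^2+f\tilde f+\tilde f^2\big)\,ds\Big)
$$
solves the same equation, and it is the characteristic function of the claimed limit.

Induction on $q$, with $q_0=q$, identifies $F$ for one particle. This also settles the case in which only $X'$ is present. Induction on $q_0$ then identifies $F$ for two particles. ∎

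### 5.3. The limit plume

**Theorem 5.2.** *Assume A1–A3, and let $\widehat D$ be given by (5.1). Let $\tilde\nu_t^\omega$ be the image of the plume $\nu_t^\omega$ under the map*
$$
x\mapsto\frac{x-Vt\mathbf e}{\sqrt{t\log t}} .
$$
*As $t\to\infty$, the random probability measure $\tilde\nu_t^\omega$ converges in law, for the weak topology, to*
$$
\mathcal N\big(Z\mathbf e,\ \widehat D\,\mathbf e\otimes\mathbf e\big),\qquad\text{where }Z\sim\mathcal N(0,\widehat D).
$$
*In particular, $\mathbb E\tilde\nu_t^\omega$ converges to $\mathcal N(0,\,2\widehat D\,\mathbf e\otimes\mathbf e)$.*

*Proof.* **1.** *Reduction to an additive functional.* Put $t'=t/\bar m$ and $l=|\vartheta-t'|$. The definition of $\vartheta$ gives $\vartheta\le t/m_0$ and $\bar m(\vartheta-t')=-A^\beta_\vartheta$. By (4.3), w.o.p.
$$
\bar m\,l\le|A^\beta_{t'}|+C(1+l)^{3/4}\log^7t .
$$
By (5.4), $l\le t^{3/5}$ with probability tending to one. On this event, (4.3) gives
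$$
X_\vartheta=X_{t'}-VA^\beta_{t'}\mathbf e+o(\sqrt t).
$$
Let $a=c\cdot\mathbf e-V\beta$. By (2.4) and Theorem 5.1(1), the quantity $X_\vartheta-Vt\mathbf e-A^a_{t'}\mathbf e$ is $O(\sqrt t)$ in $\mathbf P$-probability. Since $\widehat D=\widehat d_a/\bar m$, it suffices to prove the following. The quenched law $\mathsf n_t^\omega$ of $A_t/\sqrt{t\log t}$ converges in law to $\mathcal N(Z,\widehat d)$, with $Z\sim\mathcal N(0,\widehat d)$.

**2.** *Quenched increments become independent.* Fix $\zeta\in\mathbb R$ and an integer $M$. Divide $[0,t]$ into $M$ equal intervals. Let $\Delta_j$ and $\Delta_j'$ be the increments of $A/\sqrt{t\log t}$ and $A'/\sqrt{t\log t}$ over the $j$-th interval. With $(\mathcal F_s)$ the filtration of $X$, put
$$
\phi_j=E^\omega e^{i\zeta\Delta_j},\qquad\Psi_j=E^\omega\big[e^{i\zeta\Delta_j}\,\big|\,\mathcal F_{(j-1)t/M}\big].
$$
The Markov property and stationarity give $\mathbf E|\Psi_j|^2=\mathbb E|\phi_1|^2$. By Proposition 5.2, for every $j$,
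$$
\mathbb E|\phi_j|^2=\mathbf Ee^{i\zeta(\Delta_j-\Delta_j')}\to e^{-\widehat d\zeta^2/M}.
$$
Therefore $\mathbf E|\Psi_j-\phi_j|^2=\mathbf E|\Psi_j|^2-\mathbb E|\phi_j|^2\to0$. Conditioning successively, from the last interval backwards, we find that the characteristic function satisfies
$$
\widehat{\mathsf n}_t^\omega(\zeta)-\prod_j\phi_j\to0\quad\text{in }L^1(\mathbb P).
$$

**3.** *The modulus becomes deterministic.* We have $|\phi_j|^2=1-x_j$, where
$$
x_j=E^\omega\big[1-\cos\zeta(\Delta_j-\Delta_j')\big]\in[0,1].
$$
By Proposition 5.2, the differences $\Delta_j-\Delta_j'$ converge jointly to independent $\mathcal N(0,2\widehat d/M)$ variables. Jensen's inequality then gives
$$
\limsup_{t\to\infty}\mathbb E\Big|\sum_jx_j-\widehat d\zeta^2\Big|\le CM^{-1/2},\qquad\limsup_{t\to\infty}\mathbb E\sum_jx_j^2\le CM^{-1}.
$$
Use $|\prod_j(1-x_j)-e^{-\sum_jx_j}|\le\sum_jx_j^2$ and let $M\to\infty$. We conclude that $|\widehat{\mathsf n}^\omega_t(\zeta)|^2\to e^{-\widehat d\zeta^2}$ in probability.

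**4.** *Identification.* By Proposition 5.2, $\mathbb E\mathsf n_t^\omega\to\mathcal N(0,2\widehat d)$, so the random measures $\mathsf n^\omega_t$ are tight. Let $\mathsf n$ be a limit in law along a subsequence. By step 3, almost surely $|\widehat{\mathsf n}(\zeta)|^2=e^{-\widehat d\zeta^2}$ for all rational $\zeta$, and hence for all $\zeta$.

Thus the convolution of $\mathsf n$ with its reflection is Gaussian. Cramér's theorem [8] states that both factors of a Gaussian law are Gaussian. Hence $\mathsf n=\mathcal N(Z,\widehat d)$ for some random $Z$. Finally, $\mathbb E\widehat{\mathsf n}(\zeta)=e^{-\widehat d\zeta^2}$ forces $Z\sim\mathcal N(0,\widehat d)$. The limit does not depend on the subsequence. ∎

**Corollary 5.3.** *Assume A1–A3 and $m\equiv1$. Then*
$$
\frac{\operatorname{Var}^\omega(\mathbf e\cdot X_t)}{t\log t}\to\widehat D\ \text{ in }L^1(\mathbb P),\qquad\frac{E^\omega[\mathbf e\cdot X_t]-Ut}{\sqrt{t\log t}}\to\mathcal N(0,\widehat D)\ \text{ in law}.
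$$

*Proof.* By Theorems 5.1 and 5.2, the variable $(\mathbf e\cdot X_t-Ut)/\sqrt{t\log t}$ converges under $\mathbf P$ in law and in second moment. Its square is therefore uniformly integrable. So the first two moments of $\tilde\nu_t^\omega$ along $\mathbf e$ converge jointly in law to those of the limit measure, and the quenched variances are uniformly integrable. ∎

## 6. Conclusions

**1.** Under A1–A3 the network has a hyperbolic limit with velocity $V\mathbf e$. When $\widehat D>0$, the first correction to this limit is not Fickian, because the dispersion coefficient grows like $\log t$ at every Péclet number. Nor is it deterministic, because half of the ensemble variance is displacement of the whole plume. Formula (5.1) shows that both effects come from the fractures nearly parallel to the mean flow. They depend on the mismatch between the flux in those fractures and $V$ times their storage. Diffusivities and the aperture profile do not enter.

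**2.** Several questions remain open.

- The fractures are infinite, which is what makes the Darcy flow explicit. For finite fractures the flow is nonlocal, and our argument does not apply.
- Transmissivities are bounded. We expect heavy-tailed transmissivities to lead to stable laws, but do not prove this.
- For $d\ge3$ the pressure gradient must be parallel to the mean flux. Otherwise (2.3) can fail.
- In the situation of Theorem 5.1(2), we prove a variance bound but no central limit theorem.
- The nonlinear wall reactions of [16] are not treated. Since reactions take place in a single realization, Theorem 5.2 suggests that they should not be upscaled with the ensemble dispersion coefficient.
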